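\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\id{\mathrm{id}}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[A short proof of local rigidity]{A short proof of local rigidity of Anosov automorphisms on the 3-torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a hyperbolic automorphism of $\T^3$ with real eigenvalues. Gogolev proved that a $C^\infty$ diffeomorphism which is $C^1$ close to $L$ and has the periodic data of $L$ is $C^\infty$ conjugate to $L$. We give a short proof of this theorem. It goes from periodic data to $C^\infty$ regularity directly, without first constructing a $C^1$ conjugacy. Apart from basic hyperbolic theory, it uses only the Liv\v sic theorem and Journ\'e's Lemma.
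\end{abstract}
\maketitle

\section{Introduction}

Every matrix $L\in GL(d,\Z)$ acts on the torus $\T^d=\R^d/\Z^d$ by an automorphism, and we use the same letter for the matrix and for the map. If no eigenvalue has modulus one, then $L$ is called {\it hyperbolic}. Such an automorphism is structurally stable: each diffeomorphism $f$ close enough to $L$ in the $C^1$ topology is conjugate to $L$ by a homeomorphism $h$. If $h$ is a $C^1$ diffeomorphism, then by the chain rule
\begin{equation}\label{eq_data}
Df^n(p)\ \text{ is similar to }\ L^n\ \text{ for every periodic point $p$ of period $n$.}
\end{equation}
When \eqref{eq_data} holds we say that $f$ {\it has the periodic data of} $L$. One calls $L$ {\it locally rigid} if it has a $C^1$ neighborhood in which every smooth diffeomorphism with the periodic data of $L$ is smoothly conjugate to $L$. The word {\it smooth} always stands for $C^\infty$.

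The purpose of this note is to give a new proof of the following result.

\begin{maintheorem}[Gogolev~\cite{G}]
Every hyperbolic automorphism of $\T^3$ whose eigenvalues are real is locally rigid.
\end{maintheorem}

Rigidity of this kind goes back to the work of de la Llave, Marco and Moriy\'on on $\T^2$~\cite{MM,L87,L92}. On $\T^3$, automorphisms with non-real eigenvalues were treated by Kalinin and Sadovskaya~\cite{KS09}. In higher dimensions local rigidity can fail for reducible automorphisms~\cite{L92}. For irreducible ones it is now known in all dimensions, and even globally. A $C^{1+\text{H\"older}}$ conjugacy is obtained, in increasing generality, in \cite{GG,GKS,DG,KS26,W}, and Kalinin, Sadovskaya and Wang~\cite{KSW} showed that such a conjugacy is smooth.

The proofs of the Main Theorem that we know have two stages. The first produces a $C^{1+\text{H\"older}}$ conjugacy; on $\T^3$ this is the theorem of Gogolev and Guysinsky~\cite{GG}. The second raises the regularity. In~\cite{G} this is done by proving that the strong unstable foliation is smooth, studying the induced Anosov map on the non-compact space of its leaves, and solving a cohomological equation for the slope of the weak unstable leaves. In~\cite{KSW} it is done by estimating distributional derivatives of $h$ in Sobolev spaces, using exponential mixing.

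Our proof uses neither stage, and the weak and strong unstable foliations do not appear in it. Write $h=(h_1,h_2,h_3)$ in the eigenbasis of $L$, where $|\lambda_1|<1<|\lambda_2|<|\lambda_3|$. The periodic data give a continuous $1$-form $\omega$ with $f^*\omega=\lambda_2\omega$. The main observation is that, on each unstable leaf, $\omega$ is automatically the differential of a {\it smooth} function, because backward iterates shrink the leaf as fast as they magnify $\omega$. A short argument with dense lines identifies this function with a multiple of $h_2$. Hence $h_2$ is smooth, and in the same way so is $h_1$. In the coordinates given by $h_1$ and $h_2$ only one component of $f$ is nonlinear, and we linearize it by solving two scalar cohomological equations.

Several ideas are borrowed. Density of the weak unstable lines is the key to~\cite{GG}, and the use of a Diophantine equation along the strong direction is due to Gogolev~\cite{G}. Treating the components of $h$ from slow to fast, and using the smooth ones as coordinates, comes from~\cite{KSW}. Kalinin and Sadovskaya~\cite{KS25} proved by normal forms that the weak component of $h$ is smooth if $h$ preserves the strong foliation. The limit in Lemma~\ref{lemma_integral} is a scalar relative of non-stationary linearization~\cite{GK}, and backward limits of a similar kind are used, in the sense of distributions, in \cite{KSW,W}. Our contribution is the direct route to Proposition~\ref{prop_slow} through Lemmas~\ref{lemma_integral} and~\ref{lemma_cocycle}, and the resulting short ending. We do not address the finitely smooth and analytic versions of the theorem, which are also treated in~\cite{G}.

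Section~\ref{sec_2} collects standard facts, and Section~\ref{sec_3} contains the proof of the Main Theorem.

\section{Preliminaries}\label{sec_2}

We identify functions, vector fields and forms on $\T^3$ with their $\Z^3$-periodic lifts to $\R^3$, and we use the same letter for a map of $\T^3$ and for its lift. A smooth map of the form $\id+{}$periodic with nowhere vanishing Jacobian induces a diffeomorphism of $\T^3$, since it induces a covering which is the identity on the fundamental group.

\subsection{The splitting for $L$ and for its perturbation}\label{sec_splitting}
Let $L$ be as in the Main Theorem. Its characteristic polynomial is irreducible over $\mathbb Q$, because it is cubic and a rational root would be $\pm1$. So the eigenvalues are distinct and irrational. No two of them are opposite, for then the third would equal the trace. Replacing $L$ and its perturbation by their inverses if necessary, we have
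$$
|\lambda_1|<1<|\lambda_2|<|\lambda_3|.
$$
Let $e_1,e_2,e_3$ be corresponding unit eigenvectors and let $\ell_1,\ell_2,\ell_3$ be the dual linear coordinates. Put $E^s_L=\R e_1$ and $E^u_L=\R e_2\oplus\R e_3$.

Let $f$ be a smooth diffeomorphism which is $C^1$ close to $L$. Then $T\T^3$ splits into three $Df$-invariant H\"older line bundles, which are uniformly close to the eigenlines of $L$ (see~\cite[Chapters 2 and 3]{P}). They are spanned by H\"older vector fields $Y_i$ with
\begin{equation}\label{eq_Y}
\ell_i(Y_i)=1,\qquad Df\,Y_i=a_i\cdot Y_i\circ f,\qquad i=1,2,3,
\end{equation}
where the functions $a_i$ are H\"older and uniformly close to $\lambda_i$. The diffeomorphism $f$ is Anosov, with $E^s_f=\R Y_1$ and $E^u_f=\R Y_2\oplus\R Y_3$. We take $f$ so close to $L$ that $a_i/\lambda_i>0$ and $|a_1|<|a_2|<|a_3|$ everywhere, $E^u_f$ is transverse to $E^s_L$, and $E^s_f$ is transverse to $E^u_L$.

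\subsection{The conjugacy and the invariant foliations}\label{sec_foliations}
We refer to~\cite{KH} for structural stability and for the stable manifold theorem. The former gives a homeomorphism $h$ of $\R^3$ such that $h-\id$ is periodic and $h\circ f=L\circ h$. In particular $f$ is transitive on $\T^3$. The components $h_i=\ell_i\circ h$ satisfy $h_i\circ f=\lambda_ih_i$.

By the latter, $E^s_f$ and $E^u_f$ are tangent to continuous foliations $W^s$ and $W^u$ with {\it uniformly smooth leaves}: the local leaves are smooth and vary continuously in the $C^\infty$ topology. We lift these foliations to $\R^3$. Two points lie on the same stable (unstable) leaf exactly when their forward (backward) orbits are asymptotic, so
\begin{equation}\label{eq_leaves}
h(W^s(x))=h(x)+E^s_L,\qquad h(W^u(x))=h(x)+E^u_L.
\end{equation}

Let $\pi\colon\R^3\to E^u_L$ be the projection along $E^s_L$. By uniform transversality, its restriction to the complete manifold $W^u(x)$ is a covering, and hence a diffeomorphism. Denote the inverse by
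$$
\gamma_x\colon E^u_L\to W^u(x)\subset\R^3 .
$$
For each $k\ge1$ the derivative $D^k\gamma_x$ is bounded on $E^u_L$, uniformly in $x$. In particular, $x$ is joined to any $y\in W^u(x)$ by a path in $W^u(x)$ of length at most $C|x-y|$.

The following estimate is well known (compare \cite{LMM,KSW}). We include the proof because we need the exact rate.

\begin{lemma}\label{lemma_derivatives}
Suppose that $\|Df^{-n}|_{E^u_f}\|\le C\theta^n$ for some $\theta\in(0,1)$ and all $n\ge0$. Then for each $k\ge1$ there is $C_k$ such that $\|D^k(f^{-n}\circ\gamma_x)\|\le C_k\theta^n$ on $E^u_L$ for all $x$ and all $n\ge0$.
\end{lemma}

\begin{proof}
Put $G_{x,n}=\pi\circ f^{-n}\circ\gamma_x$. Then $f^{-n}\circ\gamma_x=\gamma_{f^{-n}x}\circ G_{x,n}$, so it is enough to prove the same bounds for $G_{x,n}$. For $k=1$ they follow from the hypothesis. Let $k\ge2$ and assume the bounds for orders $1,\dots,k-1$. Differentiating $G_{x,n+1}=G_{f^{-n}x,1}\circ G_{x,n}$ gives
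$$
D^kG_{x,n+1}=DG_{f^{-n}x,1}\cdot D^kG_{x,n}+R_n .
$$
Each term of $R_n$ is a uniformly bounded derivative of $G_{f^{-n}x,1}$ applied to at least two derivatives of $G_{x,n}$ of orders between $1$ and $k-1$. Hence $\|R_n\|\le C'\theta^{2n}$. Since $D^kG_{x,0}=0$, solving the recursion yields
$$
\|D^kG_{x,n}\|\le\sum_{j=0}^{n-1}\|DG_{f^{-j-1}x,\,n-j-1}\|\,\|R_j\|
\le C''\sum_{j=0}^{n-1}\theta^{n-j-1}\theta^{2j}\le C_k\theta^n. \qedhere
$$
\end{proof}

Nothing in this subsection depends on the dimension of $E^u_L$, so all of it applies to $f^{-1}$ and $L^{-1}$ as well.

\subsection{The Liv\v sic theorem and Journ\'e's Lemma}

\begin{theorem}[Liv\v sic~\cite{Li}; de la Llave, Marco and Moriy\'on~\cite{LMM}]\label{thm_livsic}
Let $g$ be a smooth transitive Anosov diffeomorphism of a closed manifold. Let $b$ be a positive H\"older function whose product along every periodic orbit equals $1$. Then $b=\rho/(\rho\circ g)$ for some positive H\"older function $\rho$. If $b$ is smooth, then so is $\rho$.
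\end{theorem}

\begin{lemma}[Journ\'e~\cite{J}]\label{lemma_journe}
Consider two transverse continuous foliations of a closed manifold, with complementary dimensions and uniformly smooth leaves. If a continuous function is smooth along the leaves of both, and its leafwise derivatives of each order are uniformly bounded, then it is smooth.
\end{lemma}

\subsection{The cohomological equation along an eigenline}
Denote by $\partial_i$ the derivative in the direction $e_i$.

\begin{lemma}\label{lemma_lines}
Let $i\in\{1,2,3\}$.
\begin{enumerate}
\item[(a)] A continuous function on $\T^3$ which is invariant under all translations along $\R e_i$ is constant.
\item[(b)] Every smooth function on $\T^3$ with zero mean equals $\partial_iu$ for some smooth function $u$ on $\T^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m\in\Z^3\setminus\{0\}$ be a row vector. By irreducibility, $m$, $mL$ and $mL^2$ are linearly independent, so they are the rows of an integer matrix with determinant of modulus at least $1$. Multiply it by the matrix with columns $e_1,e_2,e_3$. The determinant of the product is $(m\cdot e_1)(m\cdot e_2)(m\cdot e_3)$ times the Vandermonde determinant of the eigenvalues. Therefore $|m\cdot e_i|\ge c|m|^{-2}$, where $c>0$ does not depend on $m$. In (a) it follows that all Fourier coefficients with $m\ne0$ vanish. In (b) we divide the $m$-th Fourier coefficient by $2\pi\sqrt{-1}\,(m\cdot e_i)$, which preserves rapid decay.
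\end{proof}

\section{Proof of the Main Theorem}\label{sec_3}

From now on $f$ is as in Section~\ref{sec_2} and has the periodic data of $L$.

\subsection{Invariant $1$-forms}
At a periodic point of period $n$, the eigenvalues of $Df^n$ are the products of $a_1$, $a_2$ and $a_3$ along the orbit. Their moduli increase in this order, so by~\eqref{eq_data} they equal $\lambda_1^n$, $\lambda_2^n$ and $\lambda_3^n$, respectively. Theorem~\ref{thm_livsic} gives $a_i/\lambda_i=\rho_i/(\rho_i\circ f)$, and the continuous vector fields $X_i=Y_i/\rho_i$ satisfy
$$
Df\,X_i=\lambda_i\,X_i\circ f .
$$
Let $\omega_1,\omega_2,\omega_3$ be the dual coframe. Then
\begin{equation}\label{eq_forms}
f^*\omega_i=\lambda_i\omega_i,\qquad
\|Df^{-n}|_{E^u_f}\|\le C|\lambda_2|^{-n},\qquad
\|Df^{n}|_{E^s_f}\|\le C|\lambda_1|^{n}\qquad(n\ge0).
\end{equation}

\begin{prop}\label{prop_slow}
For $i=1,2$ the function $h_i$ is smooth, and $dh_i$ is a non-zero constant multiple of $\omega_i$.
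\end{prop}

The proof occupies the next two subsections. We write it for $i=2$, with the abbreviations $\lambda=\lambda_2$, $e=e_2$, $\ell=\ell_2$ and $\omega=\omega_2$. For $i=1$ the same text applies word for word to $f^{-1}$ and $L^{-1}$, with $\lambda=\lambda_1^{-1}$, $e=e_1$, $\ell=\ell_1$ and $\omega=\omega_1$.

\subsection{Integration along unstable leaves}
We regard $\omega$ as a periodic, and hence uniformly continuous, map $x\mapsto\omega_x$ from $\R^3$ to its dual. For $x,y\in\R^3$ put
$$
I_n(x,y)=\lambda^n\,\omega_{f^{-n}x}\bigl(f^{-n}y-f^{-n}x\bigr).
$$

\begin{lemma}\label{lemma_integral}
Let $y\in W^u(x)$. The integral of $\omega$ along a piecewise $C^1$ path in $W^u(x)$ from $x$ to $y$ does not depend on the path. Denote it by $I(x,y)$. Then $I_n(x,y)\to I(x,y)$, uniformly over such pairs with $|x-y|$ bounded. Moreover, $I(x,\gamma_x(\cdot))$ is smooth, and its derivatives of each positive order are bounded uniformly in $x$.
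\end{lemma}

\begin{proof}
Let $\sigma$ be such a path, of length $l$, and let $\sigma_n=f^{-n}\circ\sigma$. By~\eqref{eq_forms}, the length of $\sigma_n$ is at most $Cl|\lambda|^{-n}$, and
$$
\int_\sigma\omega=\lambda^n\int_{\sigma_n}\omega .
$$
If on the right we replace $\omega$ by the constant form $\omega_{f^{-n}x}$, we get exactly $I_n(x,y)$. Hence
$$
\Bigl|\int_\sigma\omega-I_n(x,y)\Bigr|\le Cl\cdot\delta\bigl(Cl|\lambda|^{-n}\bigr)\longrightarrow0,
$$
where $\delta$ is the modulus of continuity of $\omega$. This proves independence of the path. It also proves uniform convergence, since we may choose $l\le C|x-y|$.

Up to an additive constant, $I_n(x,\gamma_x(\cdot))$ is the composition of $\lambda^nf^{-n}\circ\gamma_x$ with the linear functional $\omega_{f^{-n}x}$. By Lemma~\ref{lemma_derivatives} with $\theta=|\lambda|^{-1}$, its derivative of order $k\ge1$ is bounded by $C_k\sup\|\omega\|$, for all $x$ and $n$. By the Arzel\`a--Ascoli theorem, the limit is smooth and obeys the same bounds.
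\end{proof}

\subsection{Identification of the integral}
Using~\eqref{eq_leaves}, we transfer $I$ to the linear side:
$$
P(z,v)=I\bigl(h^{-1}(z),\,h^{-1}(z+v)\bigr),\qquad z\in\R^3,\ v\in E^u_L .
$$
The function $P$ is periodic in $z$. It is continuous, because each $I_n$ is continuous and $I_n\to I$ uniformly. Concatenation of paths and the relation $f^*\omega=\lambda\omega$ give
\begin{equation}\label{eq_cocycle}
P(z,v+w)=P(z,v)+P(z+v,w),\qquad P(Lz,Lv)=\lambda P(z,v).
\end{equation}

\begin{lemma}\label{lemma_cocycle}
There is a constant $c$ such that $P(z,v)=c\,\ell(v)$ for all $z$ and $v$.
\end{lemma}

\begin{proof}
Fix $t\ne0$. For $n\ge1$ let $N=\lceil|\lambda^nt|\rceil$ and $w=\lambda^nte/N$, so that $|w|\le1$. By~\eqref{eq_cocycle},
$$
P(z,te)=\lambda^{-n}P(L^nz,Nw)=\lambda^{-n}\sum_{j=0}^{N-1}P(L^nz+jw,\,w).
$$
Replace $z$ by $z+s$, where $s\in E^s_L$. In each summand the first argument moves by $L^ns$, which tends to $0$. The function $P$ is uniformly continuous on the set $|w|\le1$, and $N|\lambda|^{-n}\le|t|+1$. Letting $n\to\infty$ we get $P(z+s,te)=P(z,te)$. By Lemma~\ref{lemma_lines}(a), $P(z,te)$ does not depend on $z$.

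Next, expand $P(z,te+v)$ in two ways:
$$
P(z,te)+P(z+te,v)=P(z,v)+P(z+v,te).
$$
The two outer terms are equal, so $P(z+te,v)=P(z,v)$ for all $t$. By Lemma~\ref{lemma_lines}(a) again, $P(z,v)$ does not depend on $z$. Now \eqref{eq_cocycle} says that $P$ is a linear functional on $E^u_L$ with $P\circ L=\lambda P$. Since $\lambda$ is a simple eigenvalue, $P$ is a multiple of $\ell$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_slow}]
By Lemma~\ref{lemma_cocycle},
\begin{equation}\label{eq_identity}
I(x,y)=c\,\bigl(\ell(h(y))-\ell(h(x))\bigr),\qquad y\in W^u(x).
\end{equation}
Here $c\ne0$, because $\omega$ does not vanish on $E^u_f$. By Lemma~\ref{lemma_integral}, $\ell\circ h$ is smooth along $W^u$, with uniformly bounded derivatives of each positive order. By~\eqref{eq_leaves}, it is constant along $W^s$. Lemma~\ref{lemma_journe}, applied to the periodic function $\ell\circ h-\ell$, shows that $\ell\circ h$ is smooth. Finally, the forms $c\,d(\ell\circ h)$ and $\omega$ agree on $E^u_f$ by~\eqref{eq_identity}, and both vanish on $E^s_f$.
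\end{proof}

\subsection{Linearization of the third component}
In the coordinates $\ell_1,\ell_2,\ell_3$ define
$$
H=(h_1,h_2,\ell_3).
$$
Then $H-\id$ is periodic, and it is smooth by Proposition~\ref{prop_slow}. The same proposition shows that the common kernel of $dh_1$ and $dh_2$ is spanned by $Y_3$, and $\ell_3(Y_3)=1$. Hence $DH$ is everywhere invertible and $H$ induces a smooth diffeomorphism of $\T^3$. Since $h_i\circ f=\lambda_ih_i$, we have
$$
g:=H\circ f\circ H^{-1}=(\lambda_1\ell_1,\ \lambda_2\ell_2,\ \lambda_3\ell_3+\varphi)
$$
with a smooth periodic function $\varphi$. Put $b=1+\partial_3\varphi/\lambda_3$, so that
$$
Dg\,e_3=\lambda_3b\,e_3,\qquad \det Dg=b\det L .
$$
The function $b$ never vanishes and has mean $1$, so it is positive. The map $g$ is smoothly conjugate to $f$, so it is a transitive Anosov diffeomorphism with the periodic data of $L$. Taking determinants in~\eqref{eq_data}, we see that the product of $b$ along every periodic orbit of $g$ equals $1$. Theorem~\ref{thm_livsic} provides a smooth positive function $\rho$ on $\T^3$ with
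$$
b\cdot(\rho\circ g)=\rho ,
$$
and we normalize it to have mean $1$. By Lemma~\ref{lemma_lines}(b), $\rho-1=\partial_3u$ for some smooth periodic $u$.

Let $\kappa=\ell_3+u$, so that $\partial_3\kappa=\rho$. The function
$$
\psi=\kappa\circ g-\lambda_3\kappa=\varphi+u\circ g-\lambda_3u
$$
is periodic, and
$$
\partial_3\psi=\lambda_3b\cdot(\rho\circ g)-\lambda_3\rho=0 .
$$
By Lemma~\ref{lemma_lines}(a), $\psi$ is constant. After adding the constant $\psi/(\lambda_3-1)$ to $u$, we have $\kappa\circ g=\lambda_3\kappa$. Thus the map $K=(\ell_1,\ell_2,\kappa)$ satisfies $K\circ g=L\circ K$. Since $K-\id$ is smooth and periodic and $\det DK=\rho>0$, it induces a smooth diffeomorphism of $\T^3$. Therefore $K\circ H$ is a smooth conjugacy between $f$ and $L$, and the Main Theorem is proved. \hfill$\square$

\begin{remark}
The conjugacy just constructed is $h$ itself. Indeed, the difference $\Delta=K\circ H-h$ is bounded and satisfies $\Delta\circ f=L\circ\Delta$, so it vanishes by hyperbolicity of $L$.
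\end{remark}

\end{document}
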